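\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of uniqueness by Dirichlet-to-Neumann map
on subboundaries in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imanuvilov and Yamamoto proved that a bounded potential in a three
dimensional domain is determined by Dirichlet inputs on the back face of the
boundary and Neumann outputs on the front face, the faces being seen from a
direction or from an exterior point. We give one short proof of both results,
based on the Rellich identity and an orthogonal projection. The proof also
shows that regular inputs supported in the open back face suffice, so that the
input and output subboundaries can be disjoint.
\end{abstract}

\section{Introduction}

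Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^2$, with outward
unit normal $\nu$. For $q\in L^\infty(\Omega)$, possibly complex-valued, put
$L_q=\Delta+q$. We split the boundary by a vector field $X$ of one of two kinds.
\begin{itemize}
\item {\bf Case I.} $X=\vec v$ is a constant unit vector.
\item {\bf Case II.} $X=x-x^0$, where a plane separates the point $x^0$ from
$\overline\Omega$.
\end{itemize}
The two open faces and the tangential set are
$$
\Gamma_\pm=\{x\in\partial\Omega;\ \pm(X,\nu)>0\},\qquad
T=\{x\in\partial\Omega;\ (X,\nu)=0\}.
$$
If $0$ is not a Dirichlet eigenvalue of $L_q$, then for $f$ vanishing on
$\Gamma_-$ we set
$$
\Lambda(q,\Gamma_-,\Gamma_+)f=\partial_\nu u\vert_{\partial\Omega\setminus\Gamma_+},
\quad\mbox{where}\quad L_qu=0\ \mbox{ in }\Omega,\quad u\vert_{\partial\Omega}=f.
$$
{\bf Inverse boundary value problem.} {\it Does
$\Lambda(q,\Gamma_-,\Gamma_+)$ determine $q$?}

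\medskip
\noindent{\bf Existing results on the uniqueness.}\\
Uniqueness from the whole boundary is due to Sylvester and Uhlmann \cite{SU}.
Bukhgeim and Uhlmann \cite{BU} restricted the outputs, and Kenig, Sj\"ostrand
and Uhlmann \cite{KSU} restricted both inputs and outputs to neighborhoods of
the faces. Imanuvilov and Yamamoto \cite[Theorems 4 and 5]{IY} removed the
neighborhoods and answered the above question affirmatively in both cases.
This is the result which we reprove. For continuous potentials and $T$ of
measure zero, see also Kenig and Salo \cite[Theorem 2.3]{KS}.

The survey \cite{KS2} gives a Euclidean account of the method, and Li and L\"u
\cite{LL} give an elementary approach to the Carleman estimates behind it. The
recent solutions of the local Calder\'on problem \cite{O,CJLT,FK} need an open
patch carrying both inputs and outputs. In our setting there is in general no
such patch.

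\medskip
\noindent The present proof is simpler than those of \cite{IY,KS} in three respects.
\begin{itemize}
\item[(i)] The Carleman estimate follows from one divergence identity, used with
two vector fields. Pseudoconvexity, the decomposition of symbols and the
convexification of the weight are not needed.
\item[(ii)] One orthogonal projection replaces the solvability theory with rough
boundary values and the two families of complex geometric optics solutions.
Green's formula is applied only to functions in $H^2(\Omega)$.
\item[(iii)] Both cases end with the same Fourier transform, and no injectivity
theorem for the Radon, Minkowski--Funk or geodesic ray transform is quoted.
\end{itemize}

\noindent{\bf Key to the proof.}\\
An explicit function $e^{\tau\Phi}a$ is almost orthogonal to $L_qw$ whenever $w$
vanishes on $\partial\Omega$ and $\partial_\nu w$ vanishes on the appropriate
face and on $T$. We use the underlying estimate twice: with $\tau$ for the
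annihilator of the solutions generated by the inputs, and with $-\tau$ for the
difference of two solutions having the same input.

Several ingredients are borrowed. The divergence identity is that of Rellich
\cite{R} and Pohozaev \cite{P}. The estimate in Proposition \ref{carleman} is
known (\cite{IY}, see also \cite{KSU,KS}). In Case I the first half of our proof
of it is essentially the computation of \cite{BU}, and the second vector field is
used as in \cite{IY}. The phases and amplitudes are those of \cite{KSU,IY}.
Projections onto weighted spaces of solutions were used for reconstruction by
Nachman and Street \cite{NS}. The final induction on moments is a form of the
Taylor expansion argument of \cite{DKLS,KS,IY}.

Section 2 contains the Carleman estimate and Section 3 the uniqueness theorem.
The Appendix is needed only if $T$ has positive measure, and then only because
we use fewer inputs than \cite{IY}.

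\medskip
\noindent{\bf Notations.}
We write $\Vert\cdot\Vert$ for the norm of $L^2(\Omega)$, and
$\mathcal H=H^2(\Omega)\cap H^1_0(\Omega)$. If $0$ is not a Dirichlet
eigenvalue, then $L_q:\mathcal H\to L^2(\Omega)$ is an isomorphism, by the
Fredholm alternative and the $H^2$-regularity of the Dirichlet problem
\cite[Theorem 8.12]{GT}. In particular an input $f\in C^2(\partial\Omega)$ gives
a solution in $H^2(\Omega)$. Normal derivatives are thus functions in
$L^2(\partial\Omega)$, and their equality is meant almost everywhere.

After a rigid motion we assume that $X=(0,0,1)$ in Case I, and that $X=x$ and
$\overline\Omega\subset\{x_3>0\}$ in Case II. We use the following functions,
with the principal branch of the logarithm:
$$
\begin{array}{c|c|c|c|c|c|c|c}
 &\varphi&m&\kappa&\rho&z&s&\Phi\\ \hline
\mbox{I}&x_3&1&0&1&x_3+ix_1&x_2&z\\
\mbox{II}&\log|x|&|x|^{-2}&1/2&(x_2^2+x_3^2)^{1/2}&\rho+ix_1&
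\arctan(x_2/x_3)&\log z
\end{array}
$$
In both cases, with $d^2z$ denoting area in $\mathbb C$,
\begin{equation}\label{basic}
\nabla\varphi=mX,\quad |\nabla\varphi|^2=m,\quad \Delta\varphi=2\kappa m,\quad
\mbox{Re}\,\Phi=\varphi,\quad dx=\rho\,d^2z\,ds.
\end{equation}

\section{A Carleman estimate for the Schr\"odinger equation}

\begin{proposition}\label{carleman}
Let $q\in L^\infty(\Omega)$. There are constants $C$ and $\tau_0$ with the
following property. If $\tau\in\mathbb R$, $|\tau|\ge\tau_0$, and
$w\in\mathcal H$ satisfies $\partial_\nu w=0$ on the set where $\tau(X,\nu)>0$,
then
\begin{equation}\label{carl}
\tau^2\Vert e^{\tau\varphi}w\Vert^2
+\int_{\partial\Omega}\bigl(1+|\tau(X,\nu)|\bigr)
|e^{\tau\varphi}\partial_\nu w|^2d\sigma
\le C\Vert e^{\tau\varphi}L_qw\Vert^2 .
\end{equation}
\end{proposition}

{\bf Proof.} For large $|\tau|$ the first term absorbs the potential. So we may
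assume that $q=0$, $|\tau|\ge1$ and $w$ is real. Put
$$
W=e^{\tau\varphi}w,\quad F=e^{\tau\varphi}\Delta w,\quad
AW=(X,\nabla W)+\kappa W,\quad S=\Delta W+\tau^2mW .
$$
By (\ref{basic}) we have $S=F+2\tau m\,AW$. On the boundary,
$\nabla W=(\partial_\nu W)\nu$ and
$\partial_\nu W=e^{\tau\varphi}\partial_\nu w$.

Let $Y$ be a smooth real vector field with Jacobian matrix $Y'$, and let
$c\in\mathbb R$. The divergence theorem for the $W^{1,1}$ field
$$
2\bigl((Y,\nabla W)+cW\bigr)\nabla W-\bigl(|\nabla W|^2-\tau^2mW^2\bigr)Y
$$
gives the Rellich identity
\begin{multline}\label{rellich}
\int_{\partial\Omega}(Y,\nu)|\partial_\nu W|^2d\sigma
=2\int_\Omega S\,\bigl((Y,\nabla W)+cW\bigr)dx\\
+\int_\Omega\Bigl\{2(Y'\nabla W,\nabla W)+(2c-\mbox{div}\,Y)|\nabla W|^2
+\tau^2\bigl(\mbox{div}(mY)-2cm\bigr)W^2\Bigr\}dx .
\end{multline}

First take $Y=X$ and $c=\kappa$. The expression in braces vanishes identically
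in both cases. Multiplying by $\tau$ and using the assumption on
$\partial_\nu w$, we find
$$
4\tau^2\int_\Omega m\,(AW)^2dx
+\int_{\partial\Omega}|\tau(X,\nu)|\,|\partial_\nu W|^2d\sigma
=-2\tau\int_\Omega F\,AW\,dx .
$$
Hence $|\tau|\Vert AW\Vert\le C\Vert F\Vert$. It follows that this boundary
integral is at most $C\Vert F\Vert^2$ and that $\Vert S\Vert\le C\Vert F\Vert$.
Integration of
$$
\mbox{div}(\varphi W^2\nabla\varphi)=mW^2+2\varphi mW\,AW
$$
over $\Omega$ yields $\Vert W\Vert\le C\Vert AW\Vert$. Therefore
$$
|\tau|\Vert W\Vert\le C\Vert F\Vert,\qquad
\Vert\nabla W\Vert^2=\int_\Omega(\tau^2mW-S)W\,dx\le C\Vert F\Vert^2 .
$$

Next take $c=0$ and any $Y$ with $(Y,\nu)\ge1$ on $\partial\Omega$. By the bounds
just obtained, the right-hand side of (\ref{rellich}) is at most
$C\Vert F\Vert^2$. This controls
$\int_{\partial\Omega}|\partial_\nu W|^2d\sigma$, the remaining term of
(\ref{carl}). $\blacksquare$

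\medskip
By an {\it amplitude} we mean a function
$$
a=\rho^{-1/2}H(z)\,b(s),
$$
where $b$ is smooth near $s(\overline\Omega)$ and $H$ is holomorphic near
$\{z(x);\ x\in\overline\Omega,\ s(x)\in\mbox{supp}\,b\}$. We put $a=0$ where
$s\notin\mbox{supp}\,b$. In Case I we have $\Delta a=Hb''$. In Case II,
$(x_1,\rho,s)$ are cylindrical coordinates, so that
$\Delta=\partial_{x_1}^2+\partial_\rho^2+\rho^{-1}\partial_\rho
+\rho^{-2}\partial_s^2$ and $\Delta a=\rho^{-5/2}H\,(b''+b/4)$. Neither formula
for $\Delta a$ contains a derivative of $H$. Replacing $H$ by $e^{\tau\Phi}H$,
we obtain
\begin{equation}\label{amp}
L_q(e^{\tau\Phi}a)=e^{\tau\Phi}L_qa,\qquad\tau\in\mathbb R .
\end{equation}

\begin{corollary}\label{orth}
For each amplitude $a$ there is a function $\varepsilon_a(\tau)$, tending to
$0$ as $|\tau|\to\infty$, such that all $\tau$ and $w$ as in Proposition
\ref{carleman} satisfy
\begin{equation}\label{almost}
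\left|\int_\Omega e^{\tau\Phi}a\,L_qw\,dx\right|
\le\bigl(C\Vert a\Vert_{L^2(T)}+\varepsilon_a(\tau)\bigr)
\Vert e^{\tau\varphi}L_qw\Vert .
\end{equation}
The constant $C$ is independent of $a$. If also $\partial_\nu w=0$ on $T$, then
the term $C\Vert a\Vert_{L^2(T)}$ can be omitted.
\end{corollary}

{\bf Proof.} By Green's formula and (\ref{amp}), the integral equals
$$
\int_Te^{\tau\Phi}a\,\partial_\nu w\,d\sigma
+\int_{\partial\Omega\setminus T}e^{\tau\Phi}a\,\partial_\nu w\,d\sigma
+\int_\Omega e^{\tau\Phi}w\,L_qa\,dx .
$$
The Cauchy--Schwarz inequality and (\ref{carl}) give both assertions with
$$
\varepsilon_a(\tau)=C\left(\int_{\partial\Omega\setminus T}
\frac{|a|^2\,d\sigma}{1+|\tau(X,\nu)|}\right)^{1/2}
+\frac{C}{|\tau|}\Vert L_qa\Vert ,
$$
which tends to $0$ by dominated convergence. $\blacksquare$

\section{Uniqueness by Dirichlet-to-Neumann map on subboundaries}

\begin{theorem}\label{main}
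In Case I or Case II, let $q_1,q_2\in L^\infty(\Omega)$, and let $0$ be a
Dirichlet eigenvalue of neither $L_{q_1}$ nor $L_{q_2}$. If
$$
\Lambda(q_1,\Gamma_-,\Gamma_+)f=\Lambda(q_2,\Gamma_-,\Gamma_+)f
\quad\mbox{for all }f\in C^2_0(\Gamma_+),
$$
then $q_1=q_2$ in $\Omega$.
\end{theorem}

\noindent{\bf Remark 1.} {\it Cases I and II give Theorems 4 and 5 of
\cite{IY} for bounded potentials, with fewer inputs. Theorem 5 is printed there
with $q_j\in L^2(\Omega)$, which we read as a misprint for $L^\infty(\Omega)$.
Indeed, its proof rests on Corollary 2 of \cite{IY}, which assumes a bounded
coefficient, and it integrates $q_1-q_2$ against a product of two remainders
controlled only in $L^2(\Omega)$. Neither that proof nor ours covers unbounded
potentials. The results of \cite{IY} on first order terms and those surveyed
there in two dimensions are not considered here.}

\medskip
{\bf Proof of Theorem \ref{main}.} Put $q=q_1-q_2$, extended by zero outside
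$\Omega$.

\smallskip
{\it Step 1. Use of the data.} Let $N$ be the closure in $L^2(\Omega)$ of the
space of solutions of $L_{q_1}u=0$ with boundary values $f\in C_0^2(\Gamma_+)$.
For $w\in\mathcal H$ the following hold.
\begin{itemize}
\item[(a)] If $\int_\Omega u\,L_{q_1}w\,dx=0$ for all $u\in N$, then
$\partial_\nu w=0$ on $\Gamma_+$.
\item[(b)] If $L_{q_2}w=qu$ with $u\in N$, then $\partial_\nu w=0$ on
$\Gamma_-\cup T$.
\end{itemize}
To see this, let $u$ and $\widetilde u$ be the solutions for $q_1$ and $q_2$
with the same input $f$. Green's formula
$\int_\Omega u\,L_{q_1}w\,dx=\int_{\partial\Omega}f\,\partial_\nu w\,d\sigma$
proves (a). For this $u$, the function $w$ in (b) is $\widetilde u-u$, so (b) is
the hypothesis of the theorem. It extends to all of $N$ because
$u\mapsto\partial_\nu L_{q_2}^{-1}(qu)$ is continuous from $L^2(\Omega)$ to
$L^2(\partial\Omega)$.

\smallskip
{\it Step 2. The projection.} Let $a_1,a_2$ be amplitudes and let $\tau>0$ be
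large. Project $a_1$ orthogonally onto the closed subspace $e^{-\tau\Phi}N$ of
$L^2(\Omega)$:
$$
a_1=e^{-\tau\Phi}u+r,\qquad u\in N,\qquad r\perp e^{-\tau\Phi}N,\qquad
\Vert e^{-\tau\Phi}u\Vert\le\Vert a_1\Vert .
$$
Define $w_1,w_2\in\mathcal H$ by $L_{q_1}w_1=e^{-\tau\Phi}\,\overline r$ and
$L_{q_2}w_2=qu$. By (a), Corollary \ref{orth} applies to $w_1$ with the
parameter $\tau$. As $\tau\to+\infty$, it gives
$$
\Vert r\Vert^2=\int_\Omega a_1\overline r\,dx
=\int_\Omega e^{\tau\Phi}a_1\,L_{q_1}w_1\,dx
\le\bigl(C\Vert a_1\Vert_{L^2(T)}+o(1)\bigr)\Vert r\Vert .
$$
By (b), it applies to $w_2$ with the parameter $-\tau$ and without the term on
$T$:
$$
\left|\int_\Omega q\,(a_1-r)\,a_2\,dx\right|
=\left|\int_\Omega e^{-\tau\Phi}a_2\,L_{q_2}w_2\,dx\right|
\le o(1)\,\Vert q\,e^{-\tau\Phi}u\Vert=o(1).
$$
Combining the two inequalities and passing to the limit, we get
\begin{equation}\label{key}
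\left|\int_\Omega q\,a_1a_2\,dx\right|
\le C\,\Vert a_1\Vert_{L^2(T)}\,\Vert a_2\Vert ,
\end{equation}
with $C$ independent of the amplitudes. It follows that
\begin{equation}\label{zero}
\int_\Omega q\,\Phi^k\,b(s)\,\rho^{-1}dx=0
\quad\mbox{for all smooth $b$ and }k=0,1,2,\dots
\end{equation}
If $T$ has measure zero, this is (\ref{key}) with $a_1=\rho^{-1/2}\Phi^kb(s)$
and $a_2=\rho^{-1/2}$. For general $T$ it is Proposition \ref{tangent} in the
Appendix.

\smallskip
{\it Step 3. Moments.} Introduce coordinates
$(t,y)\in\mathbb R\times\mathbb R^2$ and, for $\xi\in\mathbb R$, make the
following choices:
$$
\begin{array}{c|c|c|c|c}
 &x&Q&\theta(y)&b\\ \hline
\mbox{I}&(y_1,y_2,t)&q&iy_1&e^{i\xi y_2}\\
\mbox{II}&e^t(y_1,y_2,1)&e^{2t}q&\log\bigl((1+y_2^2)^{1/2}+iy_1\bigr)&
(1+y_2^2)^{1/2}e^{i\xi y_2}
\end{array}
$$
This $b$ is a function of $s$, since $y_2=s$ or $y_2=\tan s$. In both cases
$\Phi=t+\theta(y)$ and $q\,b\,\rho^{-1}dx=Q\,e^{i\xi y_2}dt\,dy$. Thus
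(\ref{zero}) reads
\begin{equation}\label{mom}
\int_{\mathbb R^3}Q(t,y)\,\bigl(t+\theta(y)\bigr)^k e^{i\xi y_2}\,dt\,dy=0 .
\end{equation}

The function $Q$ is bounded and has compact support. We show by induction on
$k\ge0$ that $M_k(y)=\int Q(t,y)\,t^k\,dt$ vanishes almost everywhere. If
$M_j=0$ for all $j<k$, then (\ref{mom}) says that the Fourier transform of $M_k$
vanishes on the second coordinate axis. A rotation about the $x_3$-axis
preserves our normalization and the hypotheses, fixes $t$ and rotates $y$. Hence
the Fourier transform vanishes on every line through the origin, and $M_k=0$.

So for almost every $y$, all moments of $Q(\cdot,y)$ are zero. The Weierstrass
approximation theorem gives $Q=0$, that is, $q_1=q_2$. $\blacksquare$

\medskip
\noindent{\bf Remark 2.} {\it The proof in \cite{IY} applies the hypothesis to
rough inputs carried by $\Gamma_+\cup T$. Suppose that all inputs in
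$L^2(\Gamma_+\cup T)$ are admitted, with solutions defined by transposition, and
use them to define $N$. Then (a) gives $\partial_\nu w=0$ on $T$ as well, and
the right-hand side of (\ref{key}) is replaced by $0$. With such data the proof
is complete for every $T$ without the Appendix.}

\section{Appendix}

We remove the term on $T$ from (\ref{key}). The point is that boundary values of
holomorphic functions are not controlled by their $L^2$-norms in the domain. We
use Lavrentiev's theorem, a special case of \cite[Theorem 20.5]{Ru}: {\it if a
compact set $E\subset\mathbb C$ has empty interior and connected complement,
then the polynomials in $z$ are dense in $C(E)$.}

\begin{proposition}\label{tangent}
If $q\in L^\infty(\Omega)$ satisfies (\ref{key}) for all amplitudes $a_1,a_2$,
then (\ref{zero}) holds.
\end{proposition}

{\bf Proof.} We extend $q$ by zero and use the coordinates $(z,s)$. By Sard's
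theorem, almost every $s_0$ is a regular value of the $C^2$ function
$s\vert_{\partial\Omega}$. Almost every $s_0$ is also a Lebesgue point of the map
$s\mapsto q(\cdot,s)\in L^1(\mathbb C)$. Fix $s_0$ with both properties, and let
$D,E\subset\mathbb C$ be the sections of $\Omega$ and $T$ by $\{s=s_0\}$. By
Fubini's theorem it suffices to show that
$$
\ell(H):=\int_Dq(z,s_0)H(z)\,d^2z=0
$$
for all $H$ holomorphic near $\overline D$. We may assume that $D$ is not empty.

The section is transversal, so $\partial D$ consists of finitely many disjoint
$C^2$ Jordan curves. None of them lies entirely in $E$. Indeed, at a maximum of
$\varphi$ on such a curve, its tangent and $X$ are orthogonal and span the plane
of the section, so $(X,\nu)\ne0$ by transversality. The compact set $E$ is
therefore contained in finitely many disjoint simple arcs, and the polynomials
are dense in $C(E)$.

Choose a real $\beta\in C_0^\infty(-1,1)$ with $\int\beta^2ds=1$, and put
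$b_\delta(s)=\delta^{-1/2}\beta((s-s_0)/\delta)$. By transversality the measures
$\rho^{-1}b_\delta^2\,d\sigma$ on the compact set $T$ have bounded mass. Along a
sequence $\delta\to0$ they converge weakly to a finite measure $\mu$ on $E$.
Let $H_1,H_2$ be holomorphic near $\overline D$. For small $\delta$ the
functions $a_j=\rho^{-1/2}H_jb_\delta$ are amplitudes, and in the limit
(\ref{key}) gives
\begin{equation}\label{slice}
|\ell(H_1H_2)|\le C\,\Vert H_1\Vert_{L^2(\mu)}\Vert H_2\Vert_{L^2(D)} .
\end{equation}
Taking $H_2=1$, we obtain $g\in L^2(\mu)$ such that $\ell(H)=\int gH\,d\mu$ for
all $H$. Since the functions $H_1$ are dense in $L^2(\mu)$, (\ref{slice}) now
implies
\begin{equation}\label{trace}
\Vert gH_2\Vert_{L^2(\mu)}\le C\,\Vert H_2\Vert_{L^2(D)} .
\end{equation}

For all sufficiently small $\varepsilon>0$ and all $z_0\in\partial D$, there is a
point $\zeta$ on the outer normal at $z_0$ with
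$|\zeta-z_0|=\mbox{dist}(\zeta,D)=\varepsilon$. The function
$H_2=\varepsilon^2(z-\zeta)^{-2}$ satisfies
$\Vert H_2\Vert^2_{L^2(D)}\le\pi\varepsilon^2$, and $|H_2|\ge1/4$ for
$|z-z_0|<\varepsilon$. Hence (\ref{trace}) yields
$$
\int_{|z-z_0|<\varepsilon}|g|^2d\mu\le C\varepsilon^2 .
$$
We can cover $\partial D$ by $O(1/\varepsilon)$ such discs, so
$\int|g|^2d\mu\le C\varepsilon$. Letting $\varepsilon\to0$ gives $g=0$, and
hence $\ell=0$. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{BU} A. Bukhgeim and G. Uhlmann, {\it Recovering a potential from
partial Cauchy data}, Comm. Partial Differential Equations {\bf 27} (2002),
653--668.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, {\it Determining
Schr\"odinger potentials on Riemannian manifolds}, arXiv:2609.18711.

\bibitem{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas and M. Salo,
{\it The Calder\'on problem in transversally anisotropic geometries},
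J. Eur. Math. Soc. {\bf 18} (2016), 2579--2626.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, {\it Complex geometric optics and
the local Calder\'on problem}, arXiv:2612.48908.

\bibitem{GT} D. Gilbarg and N. Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{IY} O. Yu. Imanuvilov and M. Yamamoto, {\it Uniqueness for inverse
boundary value problems by Dirichlet-to-Neumann map on subboundaries},
Milan J. Math. {\bf 81} (2013), 187--258. Statements and numbering refer to the
arXiv version of March 2013.

\bibitem{KS} C. Kenig and M. Salo, {\it The Calder\'on problem with partial data
on manifolds and applications}, Anal. PDE {\bf 6} (2013), 2003--2048.

\bibitem{KS2} C. Kenig and M. Salo, {\it Recent progress in the Calder\'on
problem with partial data}, arXiv:1302.4218.

\bibitem{KSU} C. Kenig, J. Sj\"ostrand and G. Uhlmann, {\it The Calder\'on
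problem with partial data}, Ann. of Math. {\bf 165} (2007), 567--591.

\bibitem{LL} Z. Li and Q. L\"u, {\it Carleman estimates for second order
elliptic operators with limiting weights, an elementary approach},
arXiv:2310.00700.

\bibitem{NS} A. Nachman and B. Street, {\it Reconstruction in the Calder\'on
problem with partial data}, Comm. Partial Differential Equations {\bf 35}
(2010), 375--390.

\bibitem{O} OpenAI, {\it Smooth anisotropic uniqueness in the Calder\'on problem
from one boundary patch}, preprint, September 2026, github.com/openai/math.

\bibitem{P} S. I. Pohozaev, {\it Eigenfunctions of the equation
$\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. {\bf 6} (1965), 1408--1411.

\bibitem{R} F. Rellich, {\it Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. {\bf 46} (1940),
635--636.

\bibitem{Ru} W. Rudin, {\it Real and Complex Analysis}, 3rd ed., McGraw-Hill,
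1987.

\bibitem{SU} J. Sylvester and G. Uhlmann, {\it A global uniqueness theorem for
an inverse boundary value problem}, Ann. of Math. {\bf 125} (1987), 153--169.

\end{thebibliography}

\end{document}
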